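\documentclass[11pt, reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\bn}{\bar\nabla}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title[Quasi-local energy with respect to a black hole]{Minimizing properties of quasi-local energy with respect to a black hole spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article asks whether a convex surface in a static slice minimizes its own quasi-local energy when it is not infinitesimally rigid. For the Schwarzschild and Schwarzschild--(anti-)de Sitter references, we prove that the surface is a strict local minimum modulo isometries if it encloses the horizon and the static potential increases outward. Examples show that neither of these conditions, nor the spherical symmetry of the reference, can be omitted. We also remove the Ricci curvature assumption from the quasi-local Penrose inequality of Lu and Miao in dimension three.
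\end{abstract}
\maketitle

\section{Introduction}

The gravitational energy of a finite region is measured against a reference. Wang and Yau \cite{WY} embed the boundary surface isometrically into the Minkowski spacetime and select the embedding by minimizing the energy. The construction was extended to de Sitter and anti-de Sitter references in \cite{CWY}, and to static references by Chen, Wang, Wang and Yau \cite{CWWY}, with perturbations of a black hole in mind. A basic test is that a surface already lying in the reference should minimize its own energy, at least locally. The main result of \cite{CWWY}, Theorem 4.2 there, states that the second variation is nonnegative for a convex surface bounding a domain in a static slice, provided that the surface is infinitesimally rigid.

This hypothesis excludes the Schwarzschild spacetime. Li and Wang \cite{LW} showed that its spheres of symmetry are not rigid (see also \cite{W}). In fact, no convex sphere is infinitesimally rigid unless the slice has constant curvature (Lemma \ref{kernel}). Spheres of symmetry are treated separately in \cite[Theorem 4.4]{CWWY}. For other surfaces, the best result known to us comes from the quasi-local Penrose inequality of Lu and Miao \cite{LM}. It concerns embeddings into the static slice of the Schwarzschild spacetime and assumes $Ric(\nu,\nu)\le0$ on the image. Extensions of that inequality are given in \cite{Ch,AKY}, and related rigidity theorems in \cite{CZ,LMW}.

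Our references are static spacetimes $-V^2dt^2+g$ which are vacuum with cosmological constant $\Lambda$. On the static slice $(M,g)$, with covariant derivative $\bn$ and scalar curvature $R$, this means
\begin{equation}\label{static}
\bn^2V=V(Ric-\Lambda g),\qquad \bar\Delta V=-\Lambda V,\qquad R=2\Lambda .
\end{equation}
Such spacetimes satisfy the null convergence condition assumed in \cite{CWWY}. We restrict to them because the first variation formula of \cite{CWWY} is derived from \eqref{static}.

\begin{definition}
The Kottler spacetime of mass $m>0$, where $9m^2\Lambda<1$, is given by
\[
g=\frac{dr^2}{f}+r^2g_{S^2},\qquad V^2=f=1-\frac{2m}{r}-\frac{\Lambda r^2}{3}
\]
on the static region outside the black hole horizon $N=\{r=r_0\}$. A connected closed surface $\Sigma$ encloses the horizon if $\Sigma$ and $N$ together bound a compact domain $\Omega$.
\end{definition}

Set $r_*=(3m/\Lambda)^{1/3}$ if $\Lambda>0$, and $r_*=\infty$ otherwise. Then $f'>0$ exactly when $r<r_*$. With $e_r=V\pl_r$, we have
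\begin{equation}\label{ric}
Ric=\Big(\frac m{r^3}+\frac{2\Lambda}3\Big)g-\frac{3m}{r^3}\,e_r\otimes e_r .
\end{equation}

We now describe the results. The main one is Theorem \ref{main}. In any Kottler spacetime, \emph{every convex surface which encloses the horizon and lies in $\{r<r_*\}$ is a strict local minimum of its own energy}, modulo rotations and time translations, among all isometric embeddings into the spacetime. The condition $r<r_*$ is vacuous if $\Lambda\le0$. No rigidity or Ricci curvature assumption is made, and the energy itself is bounded below by the square of an $H^2$ distance.

Theorem \ref{examples} shows that the rigidity hypothesis cannot simply be deleted from \cite[Theorem 4.2]{CWWY}. The second variation is negative for some convex surfaces in the Schwarzschild spacetime which do not enclose the horizon. It is also negative for some convex surfaces around a distorted black hole, and for spheres of symmetry with $r>r_*$.

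Theorem \ref{penrose} proves the Lu--Miao inequality for all convex surfaces enclosing the horizon. It follows that the minimum is global among embeddings onto such surfaces in the static slice (Corollary \ref{global}). These two statements hold for $\Lambda\le0$. For $\Lambda<0$ they rely on the recent preprint \cite{OAI}, on which nothing else in this article depends. We do not prove global minimality among embeddings with nonconstant time function.

\section{Quasi-local energy near the identity embedding}

In this section, we collect some facts on convex surfaces and expand the energy to second order. From now on, the letter $t$ denotes a parameter rather than the time coordinate.

\subsection{Geometry of surfaces in a static slice}
Let $\Sigma$ be a closed surface in the interior of $M$, with induced metric $\sigma$, Gauss curvature $K$, outward unit normal $\nu$, second fundamental form $h=\langle\bn\nu,\cdot\rangle$ and mean curvature $H$. \emph{Convex} always means $h>0$. The operators $\na,\Delta,\dv$ are those of $\sigma$. Put
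\[
\cL=-\Delta+K-\Lambda,\qquad D=V\det h+H\nu(V),\qquad \Theta=\nu(V)\sigma-Vh .
\]
By \eqref{static}, $-\Delta V=H\nu(V)+VRic(\nu,\nu)$. The Gauss equation reads $K-\Lambda=\det h-Ric(\nu,\nu)$. Hence
\begin{equation}\label{LV}
\cL V=D .
\end{equation}
It is shown in the proof of \cite[Theorem 2.6]{CWWY} that every variation of $\Sigma$ in $M$ satisfies
\begin{equation}\label{first}
\int V\,\delta H\,d\sigma=\frac12\int\langle\Theta,\delta\sigma\rangle\,d\sigma .
\end{equation}
We also recall that in any Riemannian $3$-manifold, a family of surfaces moving with normal speed $a$ satisfies
\begin{equation}\label{evol}
\pl_tH=-\Delta a+a\big(K-\tfrac12R+\det h-H^2\big).
\end{equation}

\begin{lem}\label{foliation}
Let $\Sigma$ be a convex surface enclosing the horizon of a Kottler slice, and let $\max_\Sigma r<r_1<r_*$. Then $\Sigma$ is a radial graph with $\nu(r)>0$. The part of $\{r<r_*\}$ outside $\Sigma$ has a smooth foliation by convex radial graphs $\Sigma_t$, with $\Sigma_0=\Sigma$, whose leaves in $\{r\ge r_1\}$ are the spheres of symmetry. On each leaf, $H>0$ and $D>0$.
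\end{lem}

\begin{proof}
Radial curves are geodesics, and a geodesic tangent to $\Sigma$ leaves $\Omega$ on both sides of the point of tangency. Consider the set of points joined to $N$ by a radial segment in $\Omega$. It is closed and contains $N$. Such a segment can meet $\Sigma$ only at its endpoint, and then transversally, so the set is also open in $\Omega$. It is therefore all of $\Omega$, which proves the first claim.

Let $\varrho(r)$ satisfy $d\varrho/dr=-1/(r^2V)$, and regard $G=V/r$ as a function of $\varrho$. If a radial graph is described by a function $\varrho$ on $S^2$, then $h$ is a positive multiple of
\[
\na^2_{S^2}\varrho+G(\varrho)\,g_{S^2}.
\]
We compute $dG/d\varrho=1-3m/r$ and $d^2G/d\varrho^2=-3mV<0$. Since $G$ is concave, a convex combination of two functions with convex graphs has a convex graph.

Choose $r_2\in(\max_\Sigma r,r_1)$ and a nonincreasing function $\chi$ with $\chi(0)=1$, $\chi'(0)<0$, and $\chi(t)=0$ for $t\ge r_1-r_2$. If $\varrho_\Sigma$ describes $\Sigma$, set
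\[
\varrho_t=\chi(t)\varrho_\Sigma+(1-\chi(t))\,\varrho(r_2+t),\qquad 0\le t<r_*-r_2 .
\]
Then $\pl_t\varrho_t<0$, so the graphs form a foliation. On each leaf $h>0$ and $\nu(V)>0$.
\end{proof}

\subsection{Second variation of quasi-local energy}
Suppose $H>0$. Let $X=(\tau,\widehat X)$ be an isometric embedding of $(\Sigma,\sigma)$ into the spacetime, with time function $\tau$. Its projection $\widehat X$ to $M$ has induced metric $\hat\sigma=\sigma+V^2d\tau^2$ and mean curvature $\widehat H$. Since $\Sigma$ lies in a static slice, its energy in the sense of \cite{CWWY} is given by
\begin{equation}\label{energy}
8\pi E(X)=\int V\widehat H\,d\hat\sigma-\int\Big[\sqrt{A^2H^2+B^2}-B\sinh^{-1}\frac{B}{AH}\Big]d\sigma .
\end{equation}
Here $A=V\sqrt{1+V^2|\na\tau|^2}$, $B=\dv(V^2\na\tau)$, and $V$ is evaluated along $\widehat X$. The energy is unchanged if $X$ is composed with a time translation, or with an isometry of $M$ preserving $V$.

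Near the identity, write $\widehat X=\exp Z$ for a vector field $Z$ along $\Sigma$. Let $\cD Z$ and $\delta_ZH$ be the variations of $\sigma$ and $H$ in the direction $Z$, and let $\cK=\ker\cD$. The surface is infinitesimally rigid if $\cK$ consists of restrictions of Killing fields. With $V$ now evaluated on $\Sigma$, define
\[
P(\tau)=\int\Big[\frac{(\dv(V^2\na\tau))^2}{VH}+V^2\Theta(\na\tau,\na\tau)\Big]d\sigma,\qquad
Q(Z)=\int Z(V)\,\delta_ZH\,d\sigma .
\]
We write $\|\cdot\|$ for the $H^2$ norm on $\Sigma$.

\begin{prop}\label{expansion}
There is a quadratic form $I_2$, bounded on $H^2$ and equal to $Q$ on $\cK$, such that
\[
16\pi E(X)=P(\tau)+I_2(Z)+O\big(\epsilon(\|\tau\|^2+\|Z\|^2)\big),\qquad \epsilon=\|\tau\|_{C^2}+\|Z\|_{C^2}.
\]
In particular, for a smooth family of isometric embeddings through the identity,
\[
8\pi\frac{d^2}{ds^2}\Big|_{s=0}E(X(s))=P(\delta\tau)+Q(\delta\widehat X).
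\]
\end{prop}

\begin{proof}
For an arbitrary embedding $\widehat X=\exp Z$, set
\[
I(Z)=\int (V\circ\widehat X)(\widehat H-H)\,d\hat\sigma-\frac12\int\langle\Theta,\hat\sigma-\sigma\rangle\,d\sigma .
\]
The integrand is a smooth function of the $2$-jet of $Z$. We have $I(0)=0$, and the first variation of $I$ vanishes by \eqref{first}. If $I_2$ is the Hessian of $I$, then $I(Z)=\frac12I_2(Z)+O(\epsilon\|Z\|^2)$.

The bracket in \eqref{energy} equals $AH-B^2/(2AH)+O(B^4)$. Moreover, $A\,d\sigma=V\,d\hat\sigma$ and $\hat\sigma-\sigma=V^2d\tau^2$. Therefore $8\pi E=I(Z)+\frac12P(\tau)+O(\epsilon\|\tau\|^2)$.

Finally, take any family of surfaces in $M$ with initial velocity $Z\in\cK$, and let dots denote derivatives at $s=0$. Equation \eqref{first} holds on each member of the family. Differentiating it and using $\dot\sigma=0$ gives
\begin{equation}\label{second}
\int\Big[V\ddot H-\frac12\langle\Theta,\ddot\sigma\rangle\Big]d\sigma=-Q(Z).
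\end{equation}
Thus $I_2(Z)=\int[2\dot V\dot H+V\ddot H-\frac12\langle\Theta,\ddot\sigma\rangle]\,d\sigma=Q(Z)$.
\end{proof}

The following is essentially contained in \cite{LW}.

\begin{lem}\label{kernel}
If $\Sigma$ is a convex sphere, then $6\le\dim\cK<\infty$, and $\|Z\|\le C\|\cD Z\|$ for all $Z$ which are $L^2$-orthogonal to $\cK$.
\end{lem}

\begin{proof}
For $Z=\beta\nu+Z^T$ we have $\cD Z=2\beta h+L_{Z^T}\sigma$. The operator which sends $Z^T$ to $L_{Z^T}\sigma$ modulo $h$ is elliptic, since the symmetric product of two covectors is never definite. Deforming $h$ to $\sigma$ turns it into the conformal Killing operator, which has index $6$. Ellipticity gives $\|Z^T\|_{H^3}\le C(\|\cD Z\|+\|Z^T\|_{L^2})$, and the trace of $\cD Z$ then controls $\|\beta\|$. The estimate follows by the usual compactness argument.
\end{proof}

\section{A quasi-local Penrose inequality for convex surfaces}

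In this section, we run the quasi-spherical construction of Bartnik \cite{Ba} and Shi--Tam \cite{ST} along the foliation of Lemma \ref{foliation}. The assumption $Ric(\nu,\nu)\le0$ in \cite{LM} ensures that the leaves have $K>0$. We observe instead that, by \eqref{LV}, the static potential is a positive supersolution of $\cL$ and can serve as a barrier. The use of a spectral condition on $-\Delta+K$ in place of $K>0$ goes back to Mantoulidis and Schoen \cite{MS}.

Outside $\Sigma$, write $g=a^2dt^2+\sigma_t$, and for $u>0$ put $g_u=u^2a^2dt^2+\sigma_t$. The leaves have second fundamental form $h/u$ in $g_u$. By \eqref{evol}, $g_u$ has scalar curvature $2\Lambda$ if and only if
\begin{equation}\label{QS}
H\pl_tu=-u^2\cL(au)+u\,\cL a .
\end{equation}
The monotonicity formula below is due to Lu and Miao \cite{LM}.

\begin{lem}\label{extension}
For any smooth positive initial value, \eqref{QS} has a positive solution along the whole foliation, and
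\begin{equation}\label{mono}
\frac d{dt}\int_{\Sigma_t}V\Big(H-\frac Hu\Big)d\sigma=-\int_{\Sigma_t}aD\,\frac{(u-1)^2}{u}\,d\sigma .
\end{equation}
\end{lem}

\begin{proof}
Work on a compact interval of $t$, and let $z=au/V$. By \eqref{LV},
\[
\cL(au)=zD-V^{-1}\dv(V^2\na z).
\]
At a maximum of $z$ on a leaf, $\cL(au)>0$, so \eqref{QS} gives $\pl_t\log z\le C$. Thus $u$ is bounded above. At a minimum, $\cL(au)\le zD$, and the upper bound gives $\pl_t\log z\ge-C$. The equation is therefore uniformly parabolic, and the Krylov--Safonov and Schauder estimates continue the solution.

By \eqref{evol} and \eqref{LV},
\[
\frac d{dt}\int \frac{VH}{u}\,d\sigma=\int\Big[V\cL(au)+\frac au\big(V\det h+H\nu(V)\big)\Big]d\sigma=\int aD\Big(u+\frac1u\Big)d\sigma .
\]
Subtracting this from the same formula with $u=1$ proves \eqref{mono}.
\end{proof}

Suppose now that $\Lambda\le0$. For $r\ge r_1$, write
\[
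g_u=U^2dr^2+r^2g_{S^2},\qquad U^{-2}=1-\frac{2\fm}{r}-\frac{\Lambda r^2}{3}.
\]
Then \eqref{QS} becomes
\[
\pl_r\fm=\frac{U^2}{2r}\Big(\Delta_{S^2}\fm+\frac{3U^2}{r}|\na_{S^2}\fm|^2\Big).
\]
By the maximum principle, $\fm$ stays between its extreme values at $r=r_1$. Hence the equation is uniformly parabolic in the variable $\int dr/(r-\Lambda r^3/3)$, and all derivatives of $\fm$ with respect to $\na_{S^2}$ and $r\pl_r$ are bounded. If $\Lambda=0$, the end is asymptotically flat. If $\Lambda<0$, then $\pl_r\fm=O(r^{-3})$ and the end is asymptotically hyperbolic of order $3$. The number
\[
\fm_\infty=\lim_{r\to\infty}\frac1{4\pi}\int_{S^2}\fm
\]
is the ADM mass in the first case, and the time component of the mass vector in the second. Since $1/u=\sqrt{1-2(\fm-m)/(rf)}\le1-(\fm-m)/(rf)$, we have
\begin{equation}\label{limit}
m+\lim_{t\to\infty}\frac1{8\pi}\int_{\Sigma_t}V\Big(H-\frac Hu\Big)d\sigma\ge\fm_\infty .
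\end{equation}

We use the Penrose inequality in the following form. Consider a complete connected orientable $3$-manifold with $R\ge2\Lambda$, nonempty compact minimal boundary, and a single end of the type just described. If $4\pi r_A^2$ is the infimum of the areas of surfaces enclosing the boundary, then
\begin{equation}\label{PI}
\fm_\infty\ge\frac{r_A}2-\frac{\Lambda r_A^3}{6}.
\end{equation}
For $\Lambda=0$, this is Bray's theorem \cite{Br} applied outside the outermost minimal surface. For $\Lambda=-3$, to which every $\Lambda<0$ scales, it is the time-symmetric inequality stated in \cite[\S1]{OAI}. That result allows any end which is $C^{2,\alpha}$-asymptotically hyperbolic of some order in $(3/2,3)$, with finite mass integrals and $r(R+6)$ integrable.

\begin{theorem}\label{penrose}
Let $\Sigma$ be a convex surface enclosing the horizon of a Kottler slice with $\Lambda\le0$. Let $(\Omega',g')$ be a compact connected orientable $3$-manifold with scalar curvature at least $2\Lambda$. Suppose $\pl\Omega'$ is the disjoint union of a nonempty minimal surface $N'$ and a surface $\Sigma'$ which is isometric to $\Sigma$ and has mean curvature $H'>0$. If $4\pi r_A^2$ is the infimum of the areas of surfaces in $\Omega'$ enclosing $N'$, then
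\[
m+\frac1{8\pi}\int_\Sigma V(H-H')\,d\sigma\ge\frac{r_A}2-\frac{\Lambda r_A^3}{6}.
\]
Equality implies $H'=H$.
\end{theorem}

\begin{proof}
Let $u$ solve \eqref{QS} with $u(0)=H/H'$. We attach $g_u$ to $\Omega'$, after a perturbation which allows the corner to be smoothed.

On $\Omega'$, solve $(\Delta_{g'}+\Lambda)v=-1$ with $v=0$ on $\Sigma'$ and $\pl_\nu v=0$ on $N'$. For small $\epsilon>0$, the metric $e^{4\epsilon v}g'$ has scalar curvature at least $2\Lambda+8\epsilon-O(\epsilon^2)>2\Lambda$. The surface $N'$ is still minimal, and $\Sigma'$ has the same metric and mean curvature $H'_\epsilon=H'+O(\epsilon)$.

On the outside, prescribe the scalar curvature $2\Lambda+2\epsilon\chi(t)$, with $\chi$ as in Lemma \ref{foliation}, and the initial mean curvature $H'_\epsilon-\epsilon$. This replaces $\cL(au)$ by $(\cL-\epsilon\chi)(au)$ in \eqref{QS}. Since $D-\epsilon\chi V>0$, the proof of Lemma \ref{extension} gives a solution $u_\epsilon$. It converges to $u$ on compact sets, and the integral of \eqref{mono} over $t$ holds with an error $O(\epsilon)$.

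Now $R>2\Lambda$ on both sides of the corner, and the inner mean curvature is strictly larger than the outer one. By \cite[Theorem 5]{BMN} and its proof, the glued metric can be smoothed by an arbitrarily $C^0$-small change near the corner, keeping $R>2\Lambda$ there. The exterior leaves are mean convex, so attaching them does not lower the infimum of enclosing areas. We apply \eqref{mono}, \eqref{limit} and \eqref{PI}, and let $\epsilon\to0$. The result is
\[
m+\frac1{8\pi}\int_\Sigma V(H-H')\,d\sigma\ge\frac{r_A}2-\frac{\Lambda r_A^3}{6}+\frac1{8\pi}\int_0^1\!\!\int_{\Sigma_t}aD\frac{(u-1)^2}u\,d\sigma\,dt ,
\]
which proves both assertions.
\end{proof}

\begin{cor}\label{global}
Let $\Sigma$ be a convex surface enclosing the horizon of a Kottler slice with $\Lambda\le0$. Then $E(X)\ge0$ for every isometric embedding $X$ of $\Sigma$ into the static slice whose image is convex and encloses the horizon. Equality implies that the image is congruent to $\Sigma$.
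\end{cor}

\begin{proof}
Apply Theorem \ref{penrose} to $X(\Sigma)$ with $\Omega'=\Omega$. Radial projection onto $N$ does not increase area, so $r_A=r_0$, and $m=r_0/2-\Lambda r_0^3/6$. In the case of equality, the two surfaces are isometric and star-shaped and have the same mean curvature. Such surfaces are congruent by \cite[Corollary 1.1]{LMW}.
\end{proof}

\section{Integral formulas for Kottler manifolds}

In this section, we prove two integral inequalities, one for $P$ and one for $Q$. Throughout, $\Lambda$ is arbitrary, and $\Sigma$ and $r_1$ are as in Lemma \ref{foliation}.

The inequality $P\ge0$ is \cite[Theorem 3.3]{CWWY}; see also \cite{LX,KM}. We need its equality case, so we include a proof.

\begin{prop}\label{time}
There is $c>0$ such that $P(\tau)\ge c\|\tau\|^2$ whenever $\int\tau\,d\sigma=0$.
\end{prop}

\begin{proof}
Pairing the first Dirichlet eigenfunction of $\Omega$ with $V$ shows that its eigenvalue exceeds $\Lambda$. Hence we can solve $\bar\Delta\varphi+\Lambda\varphi=0$ with $\varphi=V\tau$ on $\Sigma$ and $\varphi=0$ on $N$. Put
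\[
Y=V\bn\varphi-\varphi\bn V,\qquad S=\bn^2\varphi-\varphi(Ric-\Lambda g).
\]
By \eqref{static}, $S$ is trace-free and divergence-free, and the symmetric part of $\bn Y$ is $VS$. Since $Y=0$ on $N$, we get $\int_\Omega V|S|^2=\int_\Sigma S(\nu,Y)$. On $\Sigma$, with $B=\dv(V^2\na\tau)$ and $Y_\nu=\langle Y,\nu\rangle$, we have $Y^T=V^2\na\tau$ and
\[
VS(\nu,\nu)=-B-HY_\nu,\qquad S(\nu,\cdot)|_{T\Sigma}=d(Y_\nu/V)+\Theta(\na\tau,\cdot).
\]
An integration by parts on $\Sigma$ yields
\[
P(\tau)=\int_\Omega V|S|^2+\int_\Sigma\frac{(B+HY_\nu)^2}{VH}.
\]
If $P(\tau)=0$, then $Y$ is a Killing field vanishing on $N$. Thus $Y=0$ and $\tau$ is constant. As $P$ is the quadratic form of a fourth order elliptic operator, the estimate follows from G\aa rding's inequality.
\end{proof}

For a compact domain $U$ and a metric $g'$ on it, keep the function $V$ fixed and set
\[
F_U(g')=\int_UV(R'-2\Lambda)\,dv'+2\int_{\pl U}VH'\,d\sigma' .
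\]
The second variation of such functionals is a standard tool in scalar curvature rigidity \cite{BM,AH}. All perturbations below vanish near $N$. By \eqref{static}, the first variation at $g$ in the direction $k$ is $\int_{\pl U}\langle\Theta+VH\sigma,k\rangle$. Let $q_U(k)$ be the coefficient of $s^2$ in $F_U(g+sk)$. For a path $g_s=g+sk+s^2k_2+O(s^3)$, the coefficient of $s^2$ in $F_U(g_s)$ is then
\begin{equation}\label{path}
q_U(k)+\int_{\pl U}\langle\Theta+VH\sigma,k_2\rangle\,d\sigma .
\end{equation}
If $U$ lies between two leaves of a foliation with normal speed $a'$, then \eqref{evol} gives
\begin{equation}\label{ADM}
F_U(g')=2\int dt\int\big[a'\cL'V+H'\pl_tV+a'V\det h'\big]d\sigma' ,
\end{equation}
where $\pl_t$ is the derivative along the normal motion.

Let $W$ be the region between $\Sigma$ and $S_1=\{r=r_1\}$. The next proposition is a Penrose inequality at second order. The change of variables in its proof is the linearization of the constant mean curvature foliation used by Ambrozio \cite{Am}, and is in the spirit of Moncrief's gauge invariant variables \cite{Mo}.

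\begin{prop}\label{bulk}
Let $k$ be a continuous symmetric $2$-tensor on $\Omega\cup W$, smooth on each of $\Omega$ and $W$, which vanishes near $N$ and has zero tangential part on $\Sigma$ and $S_1$. Suppose that $\delta R=0$ on $\Omega$ and on $W$, and that the variation $\delta H$ of $\Sigma$ is the same from both sides. Then
\[
q_\Omega(k)+q_W(k)\le0 .
\]
If equality holds, then the variation of the sectional curvature of the planes tangent to the spheres $r=\mathrm{const}$ agrees off $\Sigma$ with a function in $H^1(\Omega\cup W)$.
\end{prop}

\begin{proof}
Write $q=q_{\Omega\cup W}$ and
\[
\mu=\frac{6m}r,\qquad \gamma=2f+rf'=1-\Lambda r^2+f,\qquad L=-\Delta_{S^2}-2,\qquad J=L+\mu .
\]
We shall use $rf'-2f=\mu-2$ and $r^2f''=rf'-\mu$.

We first compute $q(k)$ for a smooth $k$, assuming only that it vanishes near $N$ and has zero tangential part on $S_1$. Apply \eqref{ADM} to the spheres $r=\mathrm{const}$, and write
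\[
a'=\frac{1+n}V,\qquad H'=\frac{2V}r(1+y),\qquad K'=\frac{1+\kappa}{r^2}.
\]
The bracket in \eqref{ADM}, multiplied by $r^2$, is
\[
\gamma(1+n)(1+y)+(1+\kappa)+(rf'-1)+n(\kappa-rf'y)+(1+n)\big(fy^2-\tfrac12r^2|\mathring h'|^2\big),
\]
where $\mathring h'$ is the trace-free part of $h'$. Let $\mathcal A(r)$ be the area of the sphere in $g'$. We have $\pl_r\mathcal A=\int a'H'd\sigma'$ and $\pl_r(\gamma/2r)=(rf'-1)/r^2$. By the Gauss--Bonnet theorem, the first three terms contribute $\pl_r(\gamma\mathcal A/2r)+4\pi$ to the integral over the sphere. The integral of this over $r$ does not depend on $s$, and the remaining terms vanish to second order.

From now on, $n,y,\kappa$ denote the linearized quantities, and $b=\delta\mathring h/r$ is regarded as a tensor on the unit sphere. We have shown that
\begin{equation}\label{qform}
-q(k)=\int_{r_0}^{r_1}\!\!\int_{S^2}\big[|b|^2-2n\kappa+2rf'ny-2fy^2\big].
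\end{equation}
Linearizing \eqref{evol} and the formula $\pl_tK=\dv\dv(a\mathring h)-\frac12\Delta(aH)-KaH$ gives
\begin{align}
2rfy_r+(4f+rf')y&=Jn+\kappa-\tfrac12r^2\delta R,\label{C}\\
\dv_{S^2}\dv_{S^2}b&=V\big(r\kappa_r-L(n+y)\big).\label{K}
\end{align}

We return to the tensor in the statement. After one integration by parts, $F_U(g')$ is the sum of an integral of degree two in $\bn g'$ and a boundary integral involving only $g'$ and its tangential derivatives. The normal derivatives are cancelled by the mean curvature term. Since $k$ is continuous, the boundary integrals on $\Sigma$ cancel. Thus $q_\Omega(k)+q_W(k)=q(k)$, where $q$ is extended by continuity in $H^1$ to Lipschitz tensors which are smooth near $S_1$. The same argument with a test function in place of $V$ shows that $\delta R=0$ in the sense of distributions, because $\delta H$ has no jump.

Decompose $k=\sum_{\ell\ge0}k_\ell$ into isotypic components under $SO(3)$. Since $q$ is invariant, $q(k)=\sum q(k_\ell)$. Each $k_\ell$ is a weighted average of rotated copies of $k$. It is therefore Lipschitz in $r$, with values in a finite dimensional space of smooth tensors along $S^2$. Mollification in $r$ shows that \eqref{qform} holds for $k_\ell$. Equations \eqref{C} and \eqref{K} hold as distributions with $\delta R=0$. The functions $n$ and $\kappa$ are Lipschitz, and so is $y$ by \eqref{C}. On this component, $L$ is multiplication by $\lambda=\ell(\ell+1)-2$.

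Suppose $\ell\ge1$, so that $J=\lambda+\mu>0$. Define
\[
\zeta=\frac yJ,\quad n_0=2rf\zeta_r+\gamma\zeta,\quad \tilde n=n-n_0,\quad \tilde\kappa=\kappa-2f\lambda\zeta,\quad \tilde b=b+2V\mathring\na^2\zeta ,
\]
where $\mathring\na^2$ is the trace-free Hessian on $S^2$. Since $\dv\dv\mathring\na^2\zeta=\frac12\lambda(\lambda+2)\zeta$ on $S^2$, equations \eqref{C} and \eqref{K} become
\[
J\tilde n+\tilde\kappa=0,\qquad \dv_{S^2}\dv_{S^2}\tilde b=V(r\tilde\kappa_r-\lambda\tilde n).
\]
In particular,
\[
\int_{S^2}|b|^2=\int_{S^2}\big[|\tilde b|^2-4f\zeta(r\tilde\kappa_r-\lambda\tilde n)+2f\lambda(\lambda+2)\zeta^2\big].
\]
After substitution, the integrand of \eqref{qform} is the sum of the following three expressions:
\begin{align*}
|\tilde b|^2-2\tilde n\tilde\kappa&=|\tilde b|^2+2J\tilde n^2,\\
-4rf\zeta\tilde\kappa_r-2n_0\tilde\kappa+2rf'J\zeta\tilde n&=-\pl_r(4rf\zeta\tilde\kappa),\\
2f\lambda(\lambda+2)\zeta^2+(2rf'J-4f\lambda)\zeta n_0-2fJ^2\zeta^2&=\pl_r\big(2rf(rf'J-2f\lambda)\zeta^2\big).
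\end{align*}
On $S_1$ we have $\kappa=0$, that is, $\tilde\kappa=-2f\lambda\zeta$. Consequently,
\begin{equation}\label{squares}
-q(k_\ell)=\int_{r_0}^{r_1}\!\!\int_{S^2}\big[|\tilde b|^2+2J\tilde n^2\big]+\int_{S^2}2rf(rf'J+2f\lambda)\zeta^2\Big|_{r=r_1}.
\end{equation}
This is nonnegative because $f'(r_1)>0$.

For $\ell=0$ we have $b=0$ and $\lambda=-2$. Here we set $\zeta=\kappa/(2f\lambda)$, so that $\tilde\kappa=0$, and put $\tilde y=y-J\zeta$. Equation \eqref{K} gives $\tilde n=-\tilde y$. Equation \eqref{C} then gives $2rf\tilde y_r+(4f+rf'+J)\tilde y=0$. Since $\tilde y$ vanishes near $N$, we get $\tilde y=\tilde n=0$. The preceding computation now applies, and $\zeta(r_1)=0$. Hence the component $\ell=0$ contributes zero to $q(k)$, and the inequality is proved.

If equality holds, then $\tilde n=\tilde\kappa=0$ for every $\ell$. The sum $\zeta=\sum\zeta_\ell$ lies in $H^1$. Indeed, its angular derivatives are controlled by $y=J\zeta\in L^2$, and its radial derivative by $n=2rf\zeta_r+\gamma\zeta\in L^2$. The variation of the sectional curvature is
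\[
\delta(K-\det h)=\frac{\kappa-2fy}{r^2}=-\frac{2f\mu}{r^2}\,\zeta ,
\]
which proves the last assertion.
\end{proof}

\section{Positivity of the second variation}

In this section, we prove the main theorem. The key step is to continue an infinitesimal isometric deformation of $\Sigma$ outward by a linearized quasi-spherical metric.

\begin{theorem}\label{space}
Let $\Sigma$ be a convex surface in a Kottler slice which encloses the horizon and lies in $\{r<r_*\}$. Then $Q(Z)>0$ for every $Z\in\cK$ which is not the restriction of a rotation field.
\end{theorem}

\begin{proof}
On $W$, solve the linearization of \eqref{QS} at $u=1$,
\[
H\pl_tw=-\cL(aw)-w\,\cL a,\qquad w|_\Sigma=-\delta_ZH/H .
\]
Extend $Z$ to a smooth vector field on $M$ which vanishes near $N$. We choose its normal derivative on $\Sigma$ so that $(L_Zg)(\nu,\cdot)=2w\langle\nu,\cdot\rangle$. Define
\[
k=L_Zg\ \text{ on }\Omega,\qquad k=2wa^2dt^2\ \text{ on }W .
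\]
Since $\cD Z=0$, this tensor is continuous. On both sides $\delta R=0$, and $\delta H=\delta_ZH=-Hw$ on $\Sigma$. Thus Proposition \ref{bulk} applies.

On $\Omega$, let $g_s$ be the pullback of $g$ by the flow of $Z$. Then $F_\Omega(g_s)=2\int_\Sigma VH_s\,d\sigma_s$, and the coefficient of $s^2$ is $\int(V\ddot H+\frac12VH\tr\ddot\sigma)\,d\sigma$. By \eqref{path} and \eqref{second},
\[
q_\Omega(k)=\int\Big[V\ddot H-\frac12\langle\Theta,\ddot\sigma\rangle\Big]d\sigma=-Q(Z).
\]
On $W$, equations \eqref{ADM} and \eqref{LV} give $F_W(g_u)=2\int_WD(u+1/u)\,dv$ for any $u>0$. Taking $u=1+sw$, we find $q_W(k)=2\int_WDw^2\,dv$. Therefore
\[
Q(Z)\ge2\int_WDw^2\,dv\ge0 .
\]

Suppose $Q(Z)=0$. Then $k=0$ on $W$, and equality holds in Proposition \ref{bulk}. The planes tangent to the spheres of symmetry have sectional curvature $2m/r^3+\Lambda/3$. By \eqref{ric}, they are critical for the sectional curvature among all planes at a point. The variation of their sectional curvature is thus $-6mZ(r)/r^4$ on $\Omega$ and zero on $W$. This function belongs to $H^1$, so $Z(r)=0$ on $\Sigma$.

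Since $\Sigma$ is a radial graph, $Z$ can now be viewed as a vector field on $S^2$, and $0=\cD Z=r^2L_Zg_{S^2}$. Hence $Z$ is a rotation field.
\end{proof}

\begin{theorem}\label{main}
Let $\Sigma$ be a convex surface in a static slice of a Kottler spacetime. Suppose that $\Sigma$ encloses the horizon and, if $\Lambda>0$, that it lies in $\{r<r_*\}$. Then there are $\epsilon_0,c>0$ with the following property. Every isometric embedding $X=(\tau,\exp Z)$ of $\Sigma$ into the spacetime with $\|\tau\|_{C^3}+\|Z\|_{C^3}<\epsilon_0$ satisfies, after composition with a time translation and a rotation,
\[
E(X)\ge c\,\big(\|\tau\|_{H^2}^2+\|Z\|_{H^2}^2\big).
\]
Moreover, along every smooth family of isometric embeddings through the identity,
\[
\frac{d^2}{ds^2}\Big|_{s=0}E(X(s))\ge0,
\]
with equality only if the initial velocity is the restriction of a Killing field.
\end{theorem}

\begin{proof}
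The second statement follows from Propositions \ref{expansion} and \ref{time} and Theorem \ref{space}.

For the first, we use a time translation to arrange $\int\tau\,d\sigma=0$. By the implicit function theorem, a small rotation makes $Z$ orthogonal in $L^2$ to the rotation fields. After these changes, $\epsilon=\|\tau\|_{C^3}+\|Z\|_{C^3}\le C\epsilon_0$.

Write $Z=Z_0+Z_1$ with $Z_0\in\cK$ and $Z_1\perp\cK$. Then $Z_0$ is also orthogonal to the rotation fields. Since $\cK$ is finite dimensional, Theorem \ref{space} gives $I_2(Z_0)=Q(Z_0)\ge c\|Z_0\|^2$.

The isometric embedding equation has the form
\[
\cD Z=(V\circ\widehat X)^2d\tau^2+\mathcal N(Z,\bn Z),
\]
where $\mathcal N$ is smooth and vanishes to second order. The $H^2$ norm of the right side is at most $C\epsilon(\|\tau\|+\|Z\|)$. By Lemma \ref{kernel}, $\|Z_1\|\le C\epsilon(\|\tau\|+\|Z\|)$. As $I_2$ is bounded on $H^2$,
\[
I_2(Z)\ge c\|Z\|^2-C\epsilon(\|\tau\|^2+\|Z\|^2).
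\]
Propositions \ref{expansion} and \ref{time} finish the proof when $\epsilon_0$ is small.
\end{proof}

\section{Examples with negative second variation}

In this section, we test the hypotheses of Theorem \ref{main} on surfaces of revolution. Suppose that near $\Sigma$ the static vacuum slice has the form $g=g_2+\rho^2d\vartheta^2$, with $V$ independent of $\vartheta$. Here $g_2$ is a metric on a meridian plane with coordinates $(\rho,z)$, invariant under $\rho\mapsto-\rho$.

Let $\Sigma$ be a convex sphere of revolution. Its profile curve runs from the axis to the axis, with arclength $t$ and unit tangent $T$; primes now denote $d/dt$. The principal curvatures are $\kappa_1$ along $T$ and $\kappa_2=\nu(\rho)/\rho$. For a warped product we have $\bn^2\rho(T,\nu)=-\rho\,Ric(T,\nu)$.

\begin{lem}\label{axial}
There is a smooth family of isometric embeddings of $\Sigma$ into the static slice, passing through the identity, with initial velocity
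\[
Z=\psi\,\big(\nu(\rho)T-\rho'\nu\big),\qquad \psi>0,\qquad \psi'=\frac{Ric(T,\nu)}{\kappa_2}\,\psi .
\]
With $\omega=-\rho'\psi'-\psi\,\bn^2\rho(T,T)$, we have
\begin{equation}\label{Qaxial}
Q(Z)=\int\big[\nu(V)\,\omega^2+\omega\,\bn^2V(Z,T)-Z(V)Ric(Z,\nu)\big]d\sigma .
\end{equation}
\end{lem}

\begin{proof}
We keep $\rho(t)$ fixed and solve for $z(t)$. The curve has unit speed if and only if
\[
(g_{zz}z'+g_{\rho z}\rho')^2=(\det g_2)\,(|\bn\rho|^2-\rho'^2).
\]
Extend $\rho(t)$ oddly across both endpoints. Since $|\bn\rho|=1$ on the axis, $(|\bn\rho|^2-\rho'^2)/\rho^2$ is a smooth function of $(t,z)$, even about the endpoints. Along the given profile it equals $\kappa_2^2>0$. Taking the square root, we get a smooth equation $z'=\Xi(t,z)$ near the given solution, with $\Xi$ odd about both endpoints. Varying $z(0)$ produces a smooth family of smooth surfaces, all with metric $dt^2+\rho(t)^2d\vartheta^2$.

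The velocity is nowhere zero and is orthogonal to $\bn\rho=\rho'T+\nu(\rho)\nu$, so it has the stated form up to sign. Differentiation gives
\[
\bn_TZ=\big(\psi'\nu(\rho)+\psi\,\bn^2\rho(T,\nu)\big)T+\omega\nu .
\]
The coefficient of $T$ must vanish, and this is the equation for $\psi$. The normal varies by $\delta\nu=-\omega T$, and $\delta_ZH=\dv(\delta\nu)-Ric(Z,\nu)$ for $Z\in\cK$. We integrate by parts and use $(Z(V))'=\omega\,\nu(V)+\bn^2V(Z,T)$ to obtain \eqref{Qaxial}.
\end{proof}

\begin{theorem}\label{examples}
Each of the following surfaces admits a smooth family of isometric embeddings $X(s)$ into the static slice, with $X(0)$ the identity, such that $\frac{d^2}{ds^2}|_{s=0}E(X(s))<0$.
\begin{enumerate}
\item In every Kottler spacetime, a convex sphere bounding a ball, which can be chosen in any neighborhood of any point with $r_0<r<r_*$.
\item In some static vacuum black hole spacetime with $\Lambda=0$, a convex sphere which encloses the horizon and has $\nu(V)>0$.
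\item In a Kottler spacetime with $\Lambda>0$, every sphere of symmetry with $r>r_*$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{expansion}, it suffices to show that $Q(Z)<0$ for the field of Lemma \ref{axial}.

(1) We construct a lens whose face toward the black hole is almost flat in the direction of rotation. Use $\rho=r\sin\theta$ and $z=r\cos\theta$, with the given point $p$ on the positive axis. Let $\mathcal B$ be the geodesic ball about $p$ of a small fixed radius $d$. Let $j$ be the rotation by a right angle in the meridian plane which takes $\pl_\rho$ to $e_r$ at $p$. For small $\epsilon>0$, follow from $p$ the unit vector field
\[
T=\frac{\sqrt{|\bn\rho|^2-\epsilon^2\rho^2}\;\bn\rho+\epsilon\rho\,j\bn\rho}{|\bn\rho|^2}
\]
until the curve meets $\pl\mathcal B$. It does so transversally, at some $t_\epsilon\ge d$. This curve generates a smooth disc with normal $\nu=-jT$, on which $\kappa_2=\epsilon$.

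Below, $c$ and $C$ are positive constants independent of $\epsilon$. On the disc, $\nu$ is close to $-e_r$. Also $\langle\bn\rho,e_r\rangle=V\rho/r$, so $\langle T,e_r\rangle\ge c\rho$. By \eqref{ric},
\[
\rho'\ge\tfrac12,\qquad \nu(V)\le-c,\qquad Ric(T,\nu)\ge c\rho .
\]
Differentiating $\nu(\rho)=\epsilon\rho$ gives $\kappa_1=\epsilon+\rho\,Ric(T,\nu)/\rho'>0$, so the disc is convex.

The disc and the cap of $\pl\mathcal B$ above it bound a lens. We round its edge by taking a regularized maximum of two axially symmetric defining functions with positive Hessian near the edge. This gives a smooth convex sphere, and changes only a portion of the profile whose length $\eta$ is as small as we like. On that portion, the normal is a positive combination of the gradients of the two defining functions. Hence $\kappa_2\ge c\epsilon$ there for small $\eta$, and the integrand of \eqref{Qaxial} stays bounded as $\eta\to0$ with $\epsilon$ fixed. Thus $Q(Z)$ converges to the sum of the integrals over the disc and the cap. In the limit $\psi$ is continuous, and we normalize it to be $1$ on the edge.

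On the cap $\kappa_2\ge c$, so the integral there is at most $C$. On the disc we have $\psi'\ge c\rho\psi/\epsilon$. It follows that $\psi\le1$, that $\psi(d/2)\le e^{-c/\epsilon}$, and that the integrand is at most $-c\psi'^2+C$. Finally,
\[
\int_0^{t_\epsilon}\psi'^2\rho\,dt\ge\frac c\epsilon\int_{d/2}^{t_\epsilon}\psi\psi'\,dt=\frac c{2\epsilon}\big(1-\psi(d/2)^2\big)\longrightarrow\infty
\]
as $\epsilon\to0$. Hence $Q(Z)<0$ if first $\epsilon$ and then $\eta$ are chosen small.

(2) Consider a Weyl solution in cylindrical coordinates $(\varpi,\vartheta,z)$ on $\mathbb R^3$,
\[
V=e^U,\qquad g=e^{-2U}\big(e^{2\Gamma}(d\varpi^2+dz^2)+\varpi^2d\vartheta^2\big).
\]
Let $U$ be the Schwarzschild potential of mass $\epsilon$ plus $\epsilon\phi$, where
\[
\phi=-\tfrac7{12}|x|^2P_2+\tfrac1{12}|x|^4P_4
\]
and the $P_\ell$ are the Legendre polynomials in $z/|x|$. The function $\phi$ is harmonic, axially symmetric and even in $z$. By Geroch and Hartle \cite{GH}, such a potential defines a static vacuum black hole with a regular axis and a smooth spherical horizon.

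Let $\Sigma=\{|x|=1\}$ and $U_1=\phi-1/|x|$. Near $\Sigma$, the solution depends smoothly on $\epsilon$, and $\Gamma=O(\epsilon^2)$. With $g_0$ the Euclidean metric,
\[
V=1+\epsilon U_1+O(\epsilon^2),\qquad g=(1-2\epsilon U_1)g_0+O(\epsilon^2).
\]
On $\Sigma$, the function $\pl_{|x|}U_1=1-\frac76P_2+\frac13P_4$ is decreasing in $z^2$ and equals $\frac16$ at the poles. So for small $\epsilon>0$, the surface is convex, encloses the horizon, and has $\nu(V)>0$.

The field of Lemma \ref{axial} depends smoothly on $\epsilon$ and can be normalized as $Z=\pl_z+\epsilon Z_1+O(\epsilon^2)$. Put
\[
v=\pl_zU_1=|x|^{-2}P_1-\tfrac76|x|P_1+\tfrac13|x|^3P_3 .
\]
At order $\epsilon$, the equation $\cD Z=0$ says that $Z_1$ changes the metric of the Euclidean unit sphere by $2v\sigma$. The sphere is infinitesimally rigid, so $Z_1=v\nu$ up to a Euclidean Killing field. To first order, the translation $\pl_z$ changes $H$ by $\epsilon(2v-2\pl_{|x|}v)$, and $\epsilon Z_1$ changes it by $\epsilon(-\Delta v-2v)$. Thus, on $\Sigma$,
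\begin{align*}
\delta_ZH&=\epsilon(-\Delta v-2\pl_{|x|}v)+O(\epsilon^2)=\epsilon(6P_1+2P_3)+O(\epsilon^2),\\
Z(V)&=\epsilon\big(-\tfrac16P_1+\tfrac13P_3\big)+O(\epsilon^2).
\end{align*}
It follows that $Q(Z)=-\frac{20\pi}{21}\epsilon^2+O(\epsilon^3)<0$.

(3) On a sphere of symmetry $\psi$ is constant, and $\beta=\langle Z,\nu\rangle$ is a first eigenfunction. Then
\[
\delta_ZH=-\Delta\beta-\big(|h|^2+Ric(\nu,\nu)\big)\beta=\frac{6m}{r^3}\beta,\qquad Q(Z)=\frac{6m}{r^3}\,\nu(V)\int\beta^2d\sigma .
\]
This is negative when $r>r_*$.
\end{proof}

\end{document}
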